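\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\cD{{\mathcal{D}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\bH{{\mathbf{H}}}
\newcommand\rh{{\mathbf{h}}}
\newcommand\rD{{\rm{d}}}

\begin{document}

\title[Glazman--Povzner--Wienholtz on Graphs]{A Short Proof of the Glazman--Povzner--Wienholtz Theorem on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
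By a theorem of Kostenko, Malamud and Nicolussi, a Schr\"odinger operator with an $H^{-1}_{\loc}$ potential on a complete metric graph is essentially self-adjoint as soon as it is bounded from below. We derive this from an elementary estimate on a single edge and K\"onig's lemma. The distance function is used only at the vertices and does not have to be smoothed. The argument extends to locally integrable weights, a case left open in the original work.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator $-\Delta+q$ with a continuous potential is essentially self-adjoint on $C_c^\infty(\R^n)$ whenever it is bounded from below there. For $n=1$ this goes back to P.~Hartman~\cite{har}. The general case, conjectured by I.M.~Glazman, was settled independently by A.Ya.~Povzner~\cite{pov} and E.~Wienholtz~\cite{wie}. We refer to \cite{bms} for complete manifolds and to \cite{akm}, \cite{gmm}, \cite{hm} for distributional potentials on the line. Wienholtz's method is to multiply a square integrable solution $u$ by a cut-off function $\varphi$ and to insert $\varphi u$ into the lower bound. The potential cancels, and if $\varphi$ varies slowly, the resulting inequality forces $u$ to vanish.

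For weighted discrete graphs the corresponding theorem is due to N.~Torki-Hamza~\cite{toha} and O.~Milatovic~\cite{mil} when the degree is bounded, and to B.~G\"uneysu, M.~Keller and M.~Schmidt \cite[Theorem~2.16]{gks} in general. For metric graphs it is the main result of A.~Kostenko, M.~Malamud and N.~Nicolussi \cite[Theorem~5.1]{kmn}. The difficulty here is that $\varphi u$ must lie in the operator domain, whereas the distance function has corners and violates the Kirchhoff conditions (the resulting vertex terms also appear in nonlinear problems, see \cite{llz}). The proof in \cite{kmn}, which is the only one known to us, repairs the distance function. One passes to a simple model, exhausts it by finite subgraphs and truncates the distance to each of them. The Hopf--Rinow theorem for length spaces shows that these functions have compact support and finitely many corners. The model is then refined so that the corners become vertices, and corrections are subtracted at the ends of the edges while a uniform gradient bound is maintained. The details are given there for $\delta$-potentials.

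We keep Wienholtz's method but dispense with this construction. On a single edge one can pass from one constant multiple of $u$ to another at an explicit cost (Lemma~\ref{lem:edge}). Hence \emph{every} finitely supported function on the vertices produces a test function. It satisfies the vertex conditions automatically, because near each vertex it is a constant multiple of $u$. What remains is to choose numbers at the vertices, and for this K\"onig's lemma is enough. The model never changes, loops and multiple edges need no attention, and all $q\in H^{-1}_{\loc}$ are treated at once. Moreover, the regularity of the weights matters only in the one-edge estimate. This lets us extend the theorem to locally integrable weights, as anticipated in \cite[Remark~5.4(ii)]{kmn}.

The paper is arranged as follows. Sections~\ref{sec:prelim} and~\ref{sec:op} fix the setting. The theorem of \cite{kmn} is stated and proved in Section~\ref{sec:main}. The next two sections are not needed for that proof: Section~\ref{sec:rough} deals with locally integrable weights, and Section~\ref{sec:discr} with discrete graphs. Appendix~\ref{app:adj} recalls the standard computation of the adjoint operator.

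\subsection*{Notation}
We write $z^\ast$ for the complex conjugate of $z\in\C$ and $t_+=\max(t,0)$ for $t\in\R$. The absolutely continuous functions on a compact interval $e$ form the space $AC(e)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Throughout, $(\cV,\cE)$ is a connected, locally finite graph, possibly with loops and multiple edges. Each edge $e$ is given an initial vertex $e_-$ and a terminal vertex $e_+$. A \emph{path} in $(\cV,\cE)$ has no repeated vertices, and a \emph{ray} is a one-sided infinite path. If $\ell\colon\cE\to(0,\infty)$ is given, the \emph{$\ell$-length} of a path is the sum of $\ell$ over its edges. The following fact is well known (cf.\ \cite[Theorem~A.1]{hkmw}).

\begin{lemma}\label{lem:vertex}
Suppose that every ray has infinite $\ell$-length. Then there are finitely supported functions $\chi_n\colon\cV\to[0,1]$, $n\ge1$, such that
\begin{align}\label{eq:chi}
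|\chi_n(e_+)-\chi_n(e_-)|\le \frac{\ell(e)}{n},\qquad e\in\cE,
\end{align}
and, for each $v\in\cV$, $\chi_n(v)=1$ for all large $n$.
\end{lemma}

\begin{proof}
Fix $o\in\cV$ and let $r(v)$ be the infimum of the $\ell$-lengths of paths from $o$ to $v$, so that $|r(e_+)-r(e_-)|\le\ell(e)$. The paths from $o$ of $\ell$-length less than $2n$, ordered by extension, form a locally finite tree with no infinite branch. By K\"onig's lemma \cite[Lemma~8.1.2]{die}, such a tree is finite. Hence $\{r<2n\}$ is finite, and we can take $\chi_n=\min(1,(2-r/n)_+)$.
\end{proof}

\subsection{Metric graphs}

Identify each edge $e$ with an interval $[0,|e|]$, $0<|e|<\infty$, where $0$ corresponds to $e_-$. Gluing these intervals at the vertices gives a \emph{metric graph} $\cG$ with \emph{model} $(\cV,\cE,|\cdot|)$. It carries two weights $\mu,\nu\colon\cG\to(0,\infty)$. Until Section~\ref{sec:rough} we make the same assumption on them as \cite{kmn}, and we fix a model for which it holds.

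\begin{hypothesis}\label{hyp:C1}
On every edge $e$, the functions $\mu$, $\nu$, $1/\mu$, $1/\nu$ extend from the interior to $C^1$ functions on $[0,|e|]$.
\end{hypothesis}

The inner product and norm of $L^2(\cG;\mu)$ are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and those of $L^2(e;\mu)$ carry the index $e$. Put
\begin{align}\label{eq:eta}
\eta=\sqrt{\frac{\mu}{\nu}},\qquad \ell(e)=\int_e\eta\,\rD x.
\end{align}
The \emph{intrinsic metric} $\varrho_\eta(x,y)$ is the infimum of $\int\eta\,\rD x$ over all arcs in $\cG$ joining $x$ and $y$. If $(\cG,\varrho_\eta)$ is complete, then Lemma~\ref{lem:vertex} applies to this $\ell$. Indeed, the vertices of a ray of finite $\ell$-length would form a Cauchy sequence. It could not converge, since by local finiteness each point of $\cG$ is the center of a ball containing at most one vertex.

\section{Schr\"odinger operators on metric graphs}\label{sec:op}

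Let $H^1_c(\cG)$ consist of the compactly supported continuous functions which are edgewise absolutely continuous and satisfy $\int_\cG\nu|f'|^2\,\rD x<\infty$. Its dual is $H^{-1}_{\loc}(\cG)$. Every real $q\in H^{-1}_{\loc}(\cG)$ can be written as
\begin{align}\label{eq:q}
q(f)=-\int_\cG Qf'\,\rD x+\sum_{v\in\cV}\alpha(v)f(v),\qquad f\in H^1_c(\cG),
\end{align}
where $Q$ and $\alpha$ are real and $Q^2/\nu$ is integrable on every edge. Indeed, the Riesz theorem provides $Q|_e$ representing $q$ on the functions which vanish outside the interior of $e$, and the remainder depends only on $f|_\cV$. Under Hypothesis~\ref{hyp:C1}, the condition on $Q$ means $Q\in L^2_{\loc}(\cG)$. We fix any representation \eqref{eq:q}; the one used in \cite[Section~4.5]{kmn} has $\alpha\equiv0$.

On an edge $e$ set
\begin{align}\label{eq:tau}
f^{[1]}=\nu f'-Qf,\qquad \tau f=-\frac1\mu\big((f^{[1]})'+Qf'\big),
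\end{align}
and let $\cD(e)=\{f\,|\ f,f^{[1]}\in AC(e),\ \tau f\in L^2(e;\mu)\}$. Let $\vec\cE_v$ be the set of edge ends at $v$, a loop contributing two. For $\vec e\in\vec\cE_v$, let $f_{\vec e}(v)$ be the value of $f|_e$ at this end, and let $\partial_{\vec e}f(v)$ be $f^{[1]}(0)$ at an initial end and $-f^{[1]}(|e|)$ at a terminal end. The vertex conditions are
\begin{align}\label{eq:vc}
f\ \text{is continuous at}\ v,\qquad \sum_{\vec e\in\vec\cE_v}\partial_{\vec e}f(v)=\alpha(v)f(v).
\end{align}

The \emph{maximal operator} $\bH_q$ associated with $-\Delta+q$ acts as $\tau$ on those $f\in L^2(\cG;\mu)$ which belong to $\cD(e)$ on every edge, satisfy \eqref{eq:vc} at every vertex and have $\tau f\in L^2(\cG;\mu)$. The \emph{pre-minimal operator} $\bH_q'$ is its restriction to functions vanishing on all but finitely many edges, and the \emph{minimal operator} $\bH_q^0$ is the closure of $\bH_q'$. As usual (see Appendix~\ref{app:adj}), $\bH_q'$ is densely defined and symmetric, and
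\begin{align}\label{eq:adj}
(\bH_q')^\ast=\bH_q.
\end{align}
We shall use the basic criterion \cite[Theorem~X.26]{rs}: a densely defined symmetric operator $S$ with $S-\lambda\ge1$ for some $\lambda\in\R$ is essentially self-adjoint if and only if $\ker(S^\ast-\lambda)=\{0\}$.

\section{The Glazman--Povzner--Wienholtz theorem on metric graphs}\label{sec:main}

Here is the result to be proved.

\begin{theorem}[{\cite[Theorem~5.1]{kmn}}]\label{th:main}
Assume Hypothesis~\ref{hyp:C1} and let $q\in H^{-1}_{\loc}(\cG)$ be real. If $(\cG,\varrho_\eta)$ is complete and $\bH_q^0$ is bounded from below, then $\bH_q^0$ is self-adjoint and equals $\bH_q$.
\end{theorem}

All the analysis takes place on one edge.

\begin{lemma}\label{lem:edge}
Let $\lambda,a_-,a_+\in\R$ and let $u\in\cD(e)$ be a real solution of $\tau u=\lambda u$. Then there is $f\in\cD(e)$ such that $f=a_-u$ near $0$, $f=a_+u$ near $|e|$, and
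\begin{align}\label{eq:edge}
\langle(\tau-\lambda)f,f\rangle_e\le 4\,\frac{(a_+-a_-)^2}{\ell(e)^2}\,\|u\|_e^2.
\end{align}
If $a_-=a_+$, one can take $f=a_-u$.
\end{lemma}

\begin{proof}
Let $f=\varphi u$, where $\varphi$ is real, constant near each endpoint, and $\varphi,\nu\varphi'\in AC(e)$. Then $f^{[1]}=\varphi u^{[1]}+\nu\varphi'u\in AC(e)$. Since $\tau u=\lambda u$ and $u^{[1]}+Qu=\nu u'$, \eqref{eq:tau} gives
\begin{align}\label{eq:leibniz}
\mu\,(\tau-\lambda)f=-\nu\varphi'u'-(\nu\varphi'u)'.
\end{align}
The product of the right-hand side with $u$ is $-(\nu\varphi'u^2)'$, and therefore
\begin{align}\label{eq:wien}
\int_e \big((\tau-\lambda)f\big)f\mu\,\rD x=-\int_e\varphi\,(\nu\varphi'u^2)'\,\rD x=\int_e\nu(\varphi')^2u^2\,\rD x.
\end{align}
Now take $\theta\in C^\infty([0,1])$ with $\theta=0$ near $0$, $\theta=1$ near $1$ and $|\theta'|\le2$, and choose
\begin{align}\label{eq:phi}
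\varphi(x)=a_-+(a_+-a_-)\,\theta\Big(\frac{1}{\ell(e)}\int_0^x\eta\,\rD t\Big).
\end{align}
By Hypothesis~\ref{hyp:C1}, $\nu\varphi'\in C^1(e)$ and $u'=(u^{[1]}+Qu)/\nu\in L^2(e)$, so \eqref{eq:leibniz} shows that $f\in\cD(e)$. Finally, $\nu(\varphi')^2\le4(a_+-a_-)^2\ell(e)^{-2}\mu$ because $\nu\eta^2=\mu$, and \eqref{eq:wien} yields \eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\lambda\in\R$ with $\bH_q'-\lambda\ge1$. By \eqref{eq:adj} and the basic criterion, we have to show that every $u\in\ker(\bH_q-\lambda)$ vanishes. Since the coefficients are real, we may take $u$ real.

Let $\chi_n$ be as in Lemma~\ref{lem:vertex}, and define $f_n$ on each edge $e$ by Lemma~\ref{lem:edge} with $a_\pm=\chi_n(e_\pm)$, taking $f_n=a_-u$ if $a_-=a_+$. Then $f_n$ vanishes on all but finitely many edges. Near a vertex $v$ it equals $\chi_n(v)u$ and hence satisfies \eqref{eq:vc}. Thus $f_n\in\dom(\bH_q')$, and by \eqref{eq:edge} and \eqref{eq:chi},
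\[
\|f_n\|^2\le\langle(\bH_q'-\lambda)f_n,f_n\rangle\le\frac{4}{n^2}\sum_{e\in\cE}\|u\|_e^2=\frac{4}{n^2}\|u\|^2\to0.
\]
On any fixed edge, $f_n=u$ for all large $n$. Hence $u=0$.
\end{proof}

\begin{remark}
We add two comments on the method.
\begin{itemize}
\item[(i)] The identity \eqref{eq:wien} is the classical core of Wienholtz's method (see \cite[Section~3]{cg}), and it also underlies \cite{akm} and \cite{kmn}. On the line, smooth functions of the intrinsic arc length serve as cut-offs in \cite{gmm}. The corrected cut-offs of \cite{kmn} also have zero derivatives at the vertices. The simplification consists in prescribing only the vertex values, after which \eqref{eq:phi} leaves nothing to correct.
\item[(ii)] One could instead use Lipschitz cut-offs and quadratic forms. However, the lower bound is assumed only on the operator domain, which depends on $Q$ and need not contain smooth functions other than zero. It would first have to be transferred to $H^1_c(\cG)$ by a density theorem. The proof above needs no such step.
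\end{itemize}
\end{remark}

\section{The Glazman--Povzner--Wienholtz theorem for locally integrable weights}\label{sec:rough}

Let now $\mu,\nu\colon\cG\to(0,\infty)$ be measurable with $\mu,1/\nu\in L^1_{\loc}(\cG)$. Then $\eta\in L^1_{\loc}(\cG)$, the definitions of Sections~\ref{sec:prelim} and~\ref{sec:op} still make sense, and \eqref{eq:adj} still holds by Appendix~\ref{app:adj}.

\begin{theorem}\label{th:rough}
Theorem~\ref{th:main} remains true if Hypothesis~\ref{hyp:C1} is replaced by the assumption $\mu,1/\nu\in L^1_{\loc}(\cG)$.
\end{theorem}

\begin{proof}
Hypothesis~\ref{hyp:C1} was used only for the choice \eqref{eq:phi} in Lemma~\ref{lem:edge}, so it suffices to make another choice. We may assume that $u\not\equiv0$ on $e$. Let $Z$ be the compact set consisting of the endpoints of $e$ and the zeros of $u$. Almost everywhere on $\{u=0\}$ we have $u'=0$ and hence $u^{[1]}=0$. But $u$ and $u^{[1]}$ have no common zero, by uniqueness for the initial value problem. Thus $Z$ is a null set.

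Put $M(x)=\int_0^x\mu\,\rD t$ and $d(x)=\dist(M(x),M(Z))$. The absolutely continuous functions $j_k=\min(1,(kd-1)_+)$ vanish near $Z$, satisfy $|j_k'|\le k\mu$ a.e., and increase to $1$ on $e\setminus Z$ as $k\to\infty$. Fix $j=j_k$ with $\int_e j\eta\,\rD x\ge\ell(e)/2$. Quotients with numerator $j$ or $j'$ are understood to be zero near $Z$. By the Cauchy--Schwarz inequality and $j^2\le j$,
\begin{align}\label{eq:CS}
\frac{\ell(e)^2}{4}\le\Big(\int_e j\eta\,\rD x\Big)^2\le R\,\|u\|_e^2,\qquad R:=\int_e\frac{j}{\nu u^2}\,\rD x<\infty.
\end{align}
Choose
\[
\varphi(x)=a_-+c\int_0^x\frac{j}{\nu u^2}\,\rD t,\qquad c=\frac{a_+-a_-}{R}.
\]
Then $\varphi=a_-$ near $0$, $\varphi=a_+$ near $|e|$, and $\nu\varphi'=cj/u^2\in AC(e)$. For $f=\varphi u$, \eqref{eq:leibniz} becomes $(\tau-\lambda)f=-cj'/(\mu u)$. This function is essentially bounded, so $f\in\cD(e)$. By \eqref{eq:wien},
\[
\langle(\tau-\lambda)f,f\rangle_e=c^2\int_e\frac{j^2}{\nu u^2}\,\rD x\le\frac{(a_+-a_-)^2}{R},
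\]
and \eqref{eq:edge} follows from \eqref{eq:CS}.
\end{proof}

\begin{remark}
This $f$ is a truncated form of d'Alembert's second solution $u\int\rD x/(\nu u^2)$. The estimate \eqref{eq:CS} is borrowed from Hartman's proof of his limit point criterion on an interval (see \cite{har} and \cite[Section~11]{egnt}).
\end{remark}

\section{The Glazman--Povzner--Wienholtz theorem on weighted graphs}\label{sec:discr}

In \cite{kmn} the discrete theorem is deduced from Theorem~\ref{th:main} by means of boundary triplets and a realization of weighted graphs by metric graphs. For completeness we prove it directly from Lemma~\ref{lem:vertex}. We claim no novelty here, as the computation is the usual one in the discrete setting (cf.\ \cite{gks}, \cite{mil}, \cite{toha}).

Let $m\colon\cV\to(0,\infty)$ and $\alpha\colon\cV\to\R$. Let $b\colon\cV\times\cV\to[0,\infty)$ be symmetric with zero diagonal, and suppose that the pairs $\{v,w\}$ with $b(v,w)>0$ are the edges of a connected, locally finite graph. The expression
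\[
(L_\alpha f)(v)=\frac{1}{m(v)}\Big(\sum_{w}b(v,w)(f(v)-f(w))+\alpha(v)f(v)\Big)
\]
defines a symmetric operator on the finitely supported functions in $\ell^2(\cV;m)$, whose closure we denote by $\rh_\alpha^0$. Testing against functions supported at one vertex shows that its adjoint is the maximal operator $\rh_\alpha$, defined by $L_\alpha$ on all $f\in\ell^2(\cV;m)$ with $L_\alpha f\in\ell^2(\cV;m)$. A metric $\varrho$ on $\cV$ is \emph{intrinsic} if $\sum_w b(v,w)\varrho(v,w)^2\le m(v)$ for all $v$.

\begin{theorem}[{\cite[Theorem~6.1]{kmn}, see also \cite{gks}}]\label{th:discr}
Suppose that $\cV$ is complete in an intrinsic metric $\varrho$ which induces the discrete topology. If $\rh_\alpha^0$ is bounded from below, then it is self-adjoint and equals $\rh_\alpha$.
\end{theorem}

\begin{proof}
Give the edge $\{v,w\}$ the length $\ell=\varrho(v,w)$. A ray of finite length would be a Cauchy sequence without a limit, so Lemma~\ref{lem:vertex} applies. Choose $\lambda$ with $\rh_\alpha^0-\lambda\ge1$ and let $u\in\ker(\rh_\alpha-\lambda)$ be real. Then
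\[
m(v)\big((L_\alpha-\lambda)(\chi_nu)\big)(v)=\sum_w b(v,w)u(w)(\chi_n(v)-\chi_n(w)).
\]
Multiply by $\chi_n(v)u(v)$, sum over $v$ and symmetrize. Using \eqref{eq:chi}, the inequality $2|u(v)u(w)|\le u(v)^2+u(w)^2$ and the fact that $\varrho$ is intrinsic, we get
\[
\|\chi_nu\|^2_{\ell^2(\cV;m)}\le\frac12\sum_{v,w}b(v,w)u(v)u(w)(\chi_n(v)-\chi_n(w))^2\le\frac{1}{2n^2}\|u\|^2_{\ell^2(\cV;m)}.
\]
Letting $n\to\infty$ gives $u=0$, and the basic criterion applies.
\end{proof}

\appendix

\section{Minimal and maximal operators}\label{app:adj}

We verify \eqref{eq:adj} by the textbook argument for Sturm--Liouville operators (cf.\ \cite{egnt}, \cite{wei}). It uses neither completeness nor semiboundedness.

\begin{lemma}
If $\mu$, $1/\nu$ and $Q^2/\nu$ are integrable on every edge, then $\bH_q'$ is densely defined and symmetric, and $(\bH_q')^\ast=\bH_q$.
\end{lemma}

\begin{proof}
For $h\in L^2(e;\mu)$, the equation $(\tau-\lambda)f=h$ is the linear system
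\[
f'=\frac Q\nu f+\frac1\nu f^{[1]},\qquad (f^{[1]})'=-\Big(\frac{Q^2}{\nu}+\lambda\mu\Big)f-\frac Q\nu f^{[1]}-\mu h.
\]
Its coefficients are integrable, so it has exactly one solution with given \emph{data} $(f,f^{[1]})$ at a given point of $e$ (see \cite[Chap.~2]{wei}). Differentiating the expression in brackets, one obtains the Lagrange identity
\begin{align}\label{eq:lagr}
\langle\tau f,g\rangle_e-\langle f,\tau g\rangle_e=\big[f\,(g^{[1]})^\ast-f^{[1]}g^\ast\big]_0^{|e|},\qquad f,g\in\cD(e).
\end{align}
Let $\cN$ be the two-dimensional space of solutions of $\tau g=0$ on $e$, and let $f_h$ solve $\tau f=h$ with zero data at $0$. By \eqref{eq:lagr} with $g\in\cN$, the data of $f_h$ at $|e|$ vanish if and only if $h\perp\cN$. In particular, the map sending $h\in\cN$ to these data is injective, hence onto $\C^2$. Adding elements of $\cN$ to $f_h$, we see that the data of a function in $\cD(e)$ can be prescribed at both endpoints.

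Suppose that $u,w\in L^2(\cG;\mu)$ satisfy $\langle\bH_q'f,u\rangle=\langle f,w\rangle$ for all $f\in\dom(\bH_q')$. Fix $e$ and take $g\in\cD(e)$ with $\tau g=w$. If $h\perp\cN$, then $f_h$, extended by zero, belongs to $\dom(\bH_q')$, and so $\langle h,u\rangle_e=\langle f_h,\tau g\rangle_e=\langle h,g\rangle_e$. Hence $u|_e-g\in\cN$, so that $u|_e\in\cD(e)$ and $\tau u=w$. The case $u=0$ shows that $\dom(\bH_q')$ is dense.

Finally, let $u$ belong to $\cD(e)$ on every edge, with $u,\tau u\in L^2(\cG;\mu)$. For $f\in\dom(\bH_q')$, summing \eqref{eq:lagr} over the edges gives
\[
\langle\bH_q'f,u\rangle-\langle f,\tau u\rangle=\sum_{v\in\cV}\sum_{\vec e\in\vec\cE_v}\big(\partial_{\vec e}f(v)\,u_{\vec e}(v)^\ast-f(v)\,\partial_{\vec e}u(v)^\ast\big).
\]
This vanishes if $u$ satisfies \eqref{eq:vc}, whence $\bH_q'\subseteq\bH_q\subseteq(\bH_q')^\ast$. Conversely, suppose that it vanishes for all $f$. Fix $v$ and consider $f$ with zero data at all other vertices. Taking $f(v)=0$ and arbitrary $\partial_{\vec e}f(v)$ with zero sum shows that $u$ is continuous at $v$. Taking $f(v)=1$ and $\partial_{\vec e}f(v)$ with sum $\alpha(v)$ then gives the second condition in \eqref{eq:vc}. Thus $(\bH_q')^\ast\subseteq\bH_q$.
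\end{proof}

\end{document}
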